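\documentclass[11pt, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Isometric rigidity in the Schwarzschild manifold]{An isometric rigidity theorem for hypersurfaces in the Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed hypersurface of dimension $n\ge4$ in the Schwarzschild manifold is determined by its induced metric alone, unless an open piece of it has $O(n-1)$ symmetry or its totally geodesic points disconnect it. Nothing is assumed about mean curvature, convexity or embeddedness. The group $O(n-1)$ cannot be replaced by $O(n)$.
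\end{abstract}

\maketitle

An immersion is called {\it rigid} if every immersion that induces the same metric differs from it by an isometry of the ambient space. Cohn-Vossen \cite{CV} proved that closed convex surfaces in $\R^3$ are rigid. In higher dimensions convexity is not needed.

\begin{theorem*}[Sacksteder \cite{Sa}]
Let $f$ and $f'$ be isometric immersions of a closed connected Riemannian manifold of dimension $n\ge3$ into $\R^{n+1}$. Then their second fundamental forms agree up to sign at each point. If the totally geodesic points of $f$ do not disconnect the manifold, then $f$ and $f'$ are congruent.
\end{theorem*}

We prove a counterpart of this theorem in the Schwarzschild manifold of mass $m>0$,
\[
M=\{x\in\R^{n+1}: r=|x|>(2m)^{\frac1{n-1}}\},\qquad g=V^{-2}dr^2+r^2dS^n,\qquad V=\sqrt{1-2m\,r^{1-n}},
\]
on which $O(n+1)$ acts by isometries. Let $f:\Sigma^n\to M$ be an immersion. We say that $f$ is {\it rotational} on a nonempty open set $U\subset\Sigma$ if there is a two dimensional subspace $K\subset\R^{n+1}$ such that the Killing fields of the group $O(n-1)$ fixing $K$ pointwise are tangent to $f$ along $U$. We write $h$ for the shape operator of $f$ and $r$ for $|f|$. A prime always refers to a second immersion $f'$ and never denotes a derivative.

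\begin{theorem}\label{main}
Let $f$ and $f'$ be isometric immersions of a closed connected Riemannian manifold $\Sigma$ of dimension $n\ge4$ into $M$. Suppose that $f$ is not rotational on any open set. Then $r=r'$, and $h'=\pm h$ at each point. If moreover $\{h\ne0\}$ is connected, for instance if $f$ is strictly convex, then $f'=Tf$ for some $T\in O(n+1)$.
\end{theorem}

Some exception is unavoidable. Li and Wang \cite{LW} showed that the spheres $r=\mathrm{const}$ are not rigid in any dimension. The earlier rigidity theorems for pairs of isometric hypersurfaces in $M$ therefore prescribe an extrinsic curvature as well. For $n=2$, Chen and Zhang \cite{CZ} proved that two isometric strictly convex surfaces enclosing the horizon are congruent if they have the same mean curvature and $Ric(\nu,\nu)\le0$ on one of them. Li, Miao and Wang \cite{LMW} proved, in all dimensions, that isometric star-shaped hypersurfaces with the same mean curvature are congruent. They also proved rigidity when the $\sigma_2$-curvatures agree. Lu and Miao \cite{LM} obtained a further theorem for equal mean curvatures from the Penrose inequality with corners.

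Theorem \ref{main} shows that for $n\ge4$ the curvature hypothesis is needed only in the presence of symmetry. The assumptions of convexity, embeddedness and position relative to the horizon disappear with it. There is also a pointwise criterion.

\begin{theorem}\label{pointwise}
Let $\Sigma$ be closed and connected, $n\ge4$. An immersion $f:\Sigma\to M$ is rigid if it has no point at which a principal curvature has multiplicity at least $n-1$.
\end{theorem}

The symmetric matrices with such an eigenvalue have codimension $\frac{n(n-1)}2-1>n$. By transversality, Theorem \ref{pointwise} applies to an open and dense set of immersions. For analytic hypersurfaces, Theorem \ref{main} takes a global form, and the symmetry in it is optimal.

\begin{corollary}\label{analytic}
A closed connected real analytic hypersurface of dimension $n\ge4$ immersed in $M$ is rigid, among all smooth immersions, unless its image is invariant under the group $O(n-1)$ fixing a two dimensional subspace.
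\end{corollary}

\begin{proposition}\label{example}
Let $n\ge4$. Arbitrarily $C^2$-close to each sphere $r=\mathrm{const}$ there are two isometric real analytic hypersurfaces which are not congruent, and the first of which is invariant under $O(n-1)$ but under no conjugate of $O(n)$.
\end{proposition}

These examples are strictly convex, enclose the horizon and satisfy $Ric(\nu,\nu)<0$. If one does assume that the mean curvatures agree, as in \cite{CZ, LMW}, then a single point without symmetry suffices, and compactness is not needed.

\begin{corollary}\label{mean}
Let $\Sigma$ be connected, $n\ge5$, and let $f,f':\Sigma\to M$ be two-sided isometric immersions with the same mean curvature $H$. Suppose that at some point $H\neq0$ and all principal curvatures of $f$ have multiplicity at most $n-3$. Then $f'=Tf$ for some $T\in O(n+1)$.
\end{corollary}

Two questions are not settled here. We do not know whether Theorem \ref{main} holds for $n=3$. (For $n=2$ even strictly convex surfaces are not rigid \cite{LW}, so our results complement the theorem of \cite{CZ} and do not contain it.) Nor do we know whether equality of the mean curvatures makes every closed immersed rotational hypersurface rigid.

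\medskip

The proofs use neither quasi-local mass nor integral formulas. They start from the difference of the two Gauss equations, which is analyzed in Lemma \ref{algebra}. For $n\geq5$ that lemma is a form of the algebra behind Cartan's conformal rigidity theorem \cite{Ca}. Its case $B=0$ is the observation of do Carmo and Dajczer \cite{dCD} on hypersurfaces of two space forms. Theorem \ref{pointwise} follows by going to an extremum of a difference of radial functions, in the spirit of the $\sigma_2$ theorem of \cite{LMW}. Theorem \ref{main} needs more, because the local analysis leaves two possibilities without symmetry. One occurs only for $n=4$, and we exclude it by a differential inequality. In the other, the map $(r,r')$ takes values in a null curve of a Lorentzian metric, and we exclude it by a maximum principle for $r/r'$.

\medskip

We now fix the notation. Let $D$ be the connection of $g$, and let $\partial$ be the Euclidean derivative. Since $g$ is the Euclidean metric plus the square of the differential of a radial function, the tensor $D-\partial$ is $O(n+1)$-equivariant and takes values in the radial line. Define radial functions $a,\Phi,u,F,c,\gamma$ by
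\[
a=\frac{2m}{r^{n+1}},\quad \Phi=\frac{(n+1)a}{2r^2},\quad du=\frac{r\,dr}{V},\quad dF=\sqrt\Phi\,du,\quad c=V\sqrt\Phi,\quad \gamma=\frac1\Phi\frac{d\sqrt\Phi}{du}.
\]
Then $V^2=1-ar^2$, and the field $X=Du=Vx$ satisfies $|X|=r$ and $DX=V\,\mathrm{Id}$. The sectional curvature of a plane is $a-\Phi|X^\top|^2$, where $X^\top$ is the projection of $X$ to the plane.

Given $f$, choose locally a unit normal $\nu$ and put
\[
h=D\nu,\qquad \varphi=\ip X\nu,\qquad y=\nabla F=\sqrt\Phi\,\nabla u,\qquad \eta=\sqrt\Phi\,\varphi .
\]
We regard Hessians as endomorphisms and write a scalar for the corresponding multiple of the identity. The following formulas are standard (see \cite[Section 2]{LMW}):
\begin{gather}
|\nabla u|^2+\varphi^2=r^2,\qquad \nabla^2u=V-\varphi h,\qquad \nabla\varphi=h\nabla u,\label{hess}\\
\nabla a=-2cy,\qquad \nabla_wy=cw-\eta hw+\gamma\ip yw y,\label{dy}\\
(\nabla_vh)w-(\nabla_wh)v=\eta\big(\ip yv w-\ip yw v\big).\label{codazzi}
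\end{gather}
The curvature operator of $\Sigma$ sends $v\wedge w$ to $hv\wedge hw+a\,v\wedge w-\ip yv y\wedge w-\ip yw v\wedge y$. For two isometric immersions we therefore have
\begin{equation}\label{gauss}
hv\wedge hw-h'v\wedge h'w=\delta\,v\wedge w+Bv\wedge w+v\wedge Bw,
\end{equation}
where
\[
\delta=a'-a,\qquad B=y\otimes y-y'\otimes y'.
\]
The function $\delta$ has the sign of $r-r'$. The endomorphism $B$ has at most one positive and at most one negative eigenvalue, counted with multiplicity. On $\R^2$ we use the Lorentzian product $[z,w]=z^1w^1-z^2w^2$. If $h$, $h'$ and $B$ are simultaneously diagonal, with entries $\kappa_i$, $\kappa_i'$ and $B_i$, we put $z_i=(\kappa_i,\kappa_i')$. Then \eqref{gauss} reads
\begin{equation}\label{diag}
[z_i,z_j]=\delta+B_i+B_j,\qquad i\ne j.
\end{equation}

\begin{lemma}\label{algebra}
Let $n\ge4$. A point with $\delta\ne0$ is of one of the following two types.
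\begin{enumerate}
\item[(I)] There is a subspace $\cD$ of dimension at least $n-2$ on which $h=\kappa$ and $h'=\kappa'$ are scalar. In this case
\begin{equation}\label{typeI}
\kappa^2-\kappa'^2=\delta,\qquad \kappa(h-\kappa)-\kappa'(h'-\kappa')=B,\qquad B\cD=0 .
\end{equation}
\item[(II)] $n=4$, the endomorphisms $h,h',B$ are simultaneously diagonal, and $z_1,\dots,z_4$ are distinct.
\end{enumerate}
If $B=0$, the point is of type {\rm(I)} and we can take $\dim\cD\ge n-1$.
\end{lemma}

\begin{proof}
Put $p=h+h'$, $q=h-h'$ and $Q=\delta+2B$. Then \eqref{gauss} becomes $pv\wedge qw+qv\wedge pw=Qv\wedge w+v\wedge Qw$. In any orthonormal eigenbasis of $p$, and for distinct indices,
\[
p_kq_{ij}=Q_{ij},\qquad p_iq_{jj}+p_jq_{ii}=Q_{ii}+Q_{jj}.
\]
Hence, for four distinct indices,
\begin{equation}\label{four}
(p_k-p_l)q_{ij}=0,\qquad (p_i-p_j)(q_{kk}-q_{ll})+(p_k-p_l)(q_{ii}-q_{jj})=0 .
\end{equation}

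Suppose that $p$ and $q$ do not commute, say $p_1\ne p_2$ and $q_{12}\ne0$. By \eqref{four}, $p_3=\dots=p_n$, and $q_{kl}=0$, $q_{kk}=q_{ll}$ for distinct $k,l\ge3$. We may assume $p_1\ne p_3$, which gives $q_{2k}=0$ for $k\ge3$. If $p_2\neq p_3$, then $q_{1k}=0$ for $k\ge3$ in the same way. If $p_2=p_3$, we obtain this by choosing the basis of that eigenspace, at the outset, so that $qe_1\in\mathrm{span}(e_1,e_2)$. Thus we can take $\cD=\mathrm{span}(e_3,\dots,e_n)$.

Suppose that $p$ and $q$ commute. In a common eigenbasis $B$ is diagonal too, and we may assume $B_3=\dots=B_n=0$. We must show that $n-2$ of the $z_i$ coincide, unless (II) holds. This is clear for $n=4$, so let $n\ge5$. We may assume $z_3\ne z_4$. By \eqref{diag} the $z_i$ with $i\ne3,4$ lie on the line orthogonal to $z_3-z_4$. Pairing with $z_3$ gives
\[
z_i=(1+B_i/\delta)\,z_5,\qquad i\ne3,4 .
\]
If $z_5$ differed from both $z_3$ and $z_4$, the same argument would give $z_i=(1+B_i/\delta)z_3=(1+B_i/\delta)z_4$ for $i=1,2$. Then $B_1=B_2=-\delta$, which is impossible. So we may assume $z_4=z_5=\dots=z_n$, and then $[z_5,z_5]=\delta$. Now \eqref{diag} for $z_1,z_2$ gives $B_1B_2=0$. Thus $z_1$ or $z_2$ also equals $z_5$.

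To prove \eqref{typeI}, take $v\in\cD$ in \eqref{gauss}:
\[
v\wedge(\kappa h-\kappa'h'-\delta-B)w=Bv\wedge w .
\]
Wedging with $v$ shows that $Bv$ is parallel to $v$. So $B$ is scalar on $\cD$, and the scalar is zero because $\dim\cD\ge2$. Since $v\in\cD$ is arbitrary, $\kappa h-\kappa'h'=\delta+B$. This gives \eqref{typeI}.

Finally let $B=0$. In case (II), $z_1$ and $z_2$ would lie on the line orthogonal to $z_3-z_4$ and have the same nonzero product with $z_3$, so they would be equal. Hence (I) holds. Put $A=h-\kappa$ and $A'=h'-\kappa'$. By \eqref{gauss} and \eqref{typeI}, $\kappa A=\kappa'A'$ and $Av\wedge Aw=A'v\wedge A'w$. As $\kappa^2\ne\kappa'^2$, the endomorphisms $A$ and $A'$ are proportional and have rank at most one.
\end{proof}

The next lemma produces the symmetry. It is a variant of the usual characterizations of rotational submanifolds of space forms (see \cite{DT}).

\begin{lemma}\label{symmetry}
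Let $n\ge4$ and $l\in\{1,2\}$. On a connected open set $U$, let $u_1,\dots,u_l$ be functions whose gradients are independent and span a space containing $\nabla u$. Let $\cD$ be the orthogonal complement of this space. If $\cD$ lies in an eigenspace of $h$ and of each $\nabla^2u_i$, then $f$ is rotational on $U$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\R^{n+1}$ be the space spanned by $\nu$ and the $\nabla u_i$. It contains the position vector $x$, so $\cD$ is also its Euclidean orthogonal complement. Write $w_\cD$ for the $\cD$-component of a tangent vector $w$. By hypothesis, and since $D-\partial$ is radial, there is a linear form $\lambda$ on $\Pi$ such that
\[
\partial_w\xi\equiv\lambda(\xi)\,w_\cD \pmod\Pi
\]
for every section $\xi$ of $\Pi$. Clearly $\lambda(x)=1$. Let $K=\ker\lambda$, which has dimension $l$. If $\xi$ is a section of $K$, its derivatives lie in $\Pi$. The flatness of $\partial$ then gives
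\[
\lambda(\partial_w\xi)\,v_\cD=\lambda(\partial_v\xi)\,w_\cD .
\]
Since $\dim\cD\ge2$, it follows that $\lambda(\partial_w\xi)=0$. So $K$ is a constant subspace. The orbit through $x$ of the group fixing $K$ has tangent space $(K+\R x)^\perp=\cD$, which is tangent to $f$. If $l=1$, we enlarge $K$ to a plane.
\end{proof}

\begin{lemma}\label{sameradius}
Suppose that $r=r'$ on $\Sigma$.
\begin{enumerate}
\item[(a)] On an open set where $h'=\pm h\ne0$, there is a locally constant $T\in O(n+1)$ with $f'=Tf$ and $T\nu=\pm\nu'$, the two signs being the same.
\item[(b)] If $\Sigma$ is closed, then $h'=\pm h$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{hess}, $\varphi^2=\varphi'^2$ and $\varphi h=\varphi'h'$.

(a) Choose the normals locally so that $h'=h$. Then $\varphi'=\varphi$. Define a linear map $T$ of $\R^{n+1}$ at each point by $T\,df=df'$ and $T\nu=\nu'$. It preserves $g$, commutes with $D$ and sends $X$ to $X'$. Hence $T$ is a Euclidean isometry with $Tf=f'$. As $D-\partial$ is equivariant, $T$ commutes with $\partial$ as well, so it is locally constant.

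(b) The claim holds where $\varphi\ne0$, and thus on the closure of that set. Let $U$ be the interior of $\{\varphi=0\}$. There $h\nabla u=0$. Differentiating this and using \eqref{hess} and \eqref{codazzi}, we get $\nabla_{\nabla u}h=-Vh$. The same equation holds for $h'$. Since $|\nabla u|=r$ on $U$ and $\Sigma$ is compact, every integral curve of $\nabla u$ in $U$ reaches $\partial U$ in finite time. There $h'=\pm h$, and the linear equation carries this back along the curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $f'$ be isometric to $f$. If $r\not\equiv r'$, then $F(r)-F(r')$ has a nonzero extremum. At that point $y=y'$ and $\delta\ne0$. By Lemma \ref{algebra}, $h$ has an eigenvalue of multiplicity at least $n-1$, contrary to the hypothesis. So $r=r'$. Since $h$ vanishes nowhere, Lemma \ref{sameradius} finishes the proof.
\end{proof}

\medskip

For Theorem \ref{main} we must deal with the points of type (II).

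\begin{lemma}\label{dimfour}
Let $\Sigma$ be closed, $n=4$, and let $\Omega$ be a component of $\{r>r'\}$. Let $R\subset\Omega$ be the set where $du\wedge du'\ne0$. If the points of type {\rm(II)} are dense in $R$, then $R$ is empty.
\end{lemma}

\begin{proof}
Put $J=|y\wedge y'|$ and $\beta=\mathrm{tr}\,B$. On $R$ let $P=\mathrm{span}(y,y')$, so that $\ker B=P^\perp$. The eigenvalues of $B$ on $P$ are $B_1>0>B_2$, and $B_1B_2=-J^2$. On $P$ define
\[
C=\delta+B,\qquad \widehat C=\mathrm{tr}\,C-C=\delta+\beta-B .
\]
We first show that, for some constant $L$,
\begin{equation}\label{gronwall}
\nabla J\in P\quad\text{and}\quad|\widehat C\,\nabla J|\le LJ\qquad\text{on }R.
\end{equation}

By continuity it suffices to work on the set of points of type (II). This set is open in $R$, because a point of $R$ is of type (I) exactly when $h$ and $h'$ are scalar on $P^\perp$. By \eqref{diag}, $z_1$ and $z_2$ lie on the line orthogonal to $z_3-z_4$, and $[z_i,z_3]=\delta+B_i$ for $i=1,2$. Since $\delta+B_1>0$, there is a smooth $\epsilon=(\epsilon_1,\epsilon_2)$ with
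\begin{equation}\label{eps}
h=\epsilon_1C,\quad h'=\epsilon_2C\quad\text{on }P,\qquad |\epsilon|\le(|h|+|h'|)/\delta .
\end{equation}
Put $s=[\epsilon,\epsilon]$. Equation \eqref{diag} for $z_1,z_2$, together with $\det C=\delta^2+\delta\beta-J^2$, gives
\begin{equation}\label{sdet}
s\det C=\delta+\beta,\qquad (s\delta-1)\det C=J^2 .
\end{equation}
In particular $\det C\ne0$.

By \eqref{dy}, the derivatives of $y$ and $y'$ along $P^\perp$ lie in $P^\perp$, so $\nabla J\in P$. Their derivatives along $P$ lie in $P$, so $P$ is a totally geodesic distribution. In the computation that follows, all vectors and gradients are taken in $P$. Set
\[
\zeta=cy-c'y',\quad \omega=\epsilon_1\eta y-\epsilon_2\eta'y',\quad G=\gamma y+\gamma'y',\quad G_2=\gamma|y|^2y-\gamma'|y'|^2y',
\]
and define $\chi\in P$ by $B\chi=\zeta-C\omega$. From \eqref{dy} we have $\nabla\delta=2\zeta$ and
\[
\nabla_wB=w\otimes\zeta+\zeta\otimes w-Cw\otimes\omega-\omega\otimes Cw+2\gamma\ip yw y\otimes y-2\gamma'\ip{y'}w y'\otimes y'.
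\]
Take the trace of this, and its trace against $B^{-1}$. Since $\ip{B^{-1}y}y=1=-\ip{B^{-1}y'}{y'}$, we get
\begin{equation}\label{dbeta}
\tfrac12\nabla\beta=B\chi+G_2,\qquad \nabla\log J=\chi+G .
\end{equation}

Write $(\alpha\wedge S)(v,w)=\ip\alpha v Sw-\ip\alpha w Sv$. In two dimensions $\alpha\wedge C=(\widehat C\alpha)\wedge1$. The formula for $\nabla B$ shows that
\[
(\nabla_vC)w-(\nabla_wC)v=(\zeta\wedge1+\omega\wedge C)(v,w).
\]
Thus \eqref{codazzi} becomes $\widehat C\nabla\epsilon_1+\epsilon_1(\zeta+\widehat C\omega)=\eta y$, and similarly for $f'$. We multiply these equations by $\epsilon_1$ and $\epsilon_2$, subtract, and apply $C$. The result is
\[
\tfrac12\det C\,\nabla s=C\omega-sC\zeta-(\delta+\beta)\omega .
\]
Differentiating $s\det C=\delta+\beta$ now gives
\[
C\omega-(\delta+\beta)\omega+s\big(\widehat C\zeta+\delta(B\chi+G_2)-J^2(\chi+G)\big)=\zeta+B\chi+G_2 .
\]
Substitute $\zeta=B\chi+C\omega$ and use $\widehat CB=\delta B-J^2$. The terms in $\omega$ cancel, and we are left with
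\[
2\big((s\delta-1)B-sJ^2\big)\chi=(1-s\delta)G_2+sJ^2G .
\]
By \eqref{sdet} this is $2\widehat C\chi=G_2-(\delta+\beta)G$. The right side is bounded, so \eqref{gronwall} follows from \eqref{dbeta}.

Suppose that $R\neq\emptyset$. The function $r-r'$ attains its maximum over $\Omega$, and $J=0$ there. So $Z=\partial R\cap\Omega$ is not empty. Near $p\in Z$ the eigenvalues of $\widehat C$ are close to $\delta$ and $\delta+\beta$. If $\delta+\beta\ne0$ at $p$, then \eqref{gronwall} and Gronwall's inequality give $J\equiv0$ near $p$, which is absurd. Hence $\beta=-\delta$ on $Z$.

Near $p\in Z$, let $e$ be a smooth unit eigenvector of $B$ for its simple eigenvalue close to $-\delta$. On $R$ we have $\widehat Ce=(\delta+B_1)e$, so $|e(J)|\le LJ/\delta$. The local flow of $e$ therefore preserves $R$, and hence $Z$. On $Z$ we have $B=-\delta\,e\otimes e$, and both $\nabla u$ and $\nabla u'$ are parallel to $e$. Also $he=h'e=0$ on $Z$, by \eqref{eps}. Consider the integral curve of $e$ through $p$, with arc length $\sigma$. By \eqref{hess}, $\varphi$ and $\varphi'$ are constant along it, and
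\[
\ddot u=V,\quad \dot u^2=r^2-\varphi^2,\qquad \ddot u'=V',\quad \dot u'^2=r'^2-\varphi'^2 .
\]
The equation $\beta=-\delta$ says that
\begin{equation}\label{geod}
3r^{-5}-5\varphi^2r^{-7}=3r'^{-5}-5\varphi'^2r'^{-7}.
\end{equation}

Thus $r(\sigma)$ and $r'(\sigma)$ are the radial functions of two unit speed geodesics. Continue these to all $\sigma$ in the doubled Schwarzschild manifold, which is complete and analytic. Then \eqref{geod} persists. Since $\ddot u>0$, we may orient $\sigma$ so that $r\to\infty$. By \eqref{geod}, either $r'\to\infty$ or $r'^2\to\frac53\varphi'^2$. The second case is impossible, since the signed distance to the horizon would change with speed $\sqrt{1-\varphi'^2/r'^2}\to\sqrt{2/5}$. Now $\dot r=1-\varphi^2/(2r^2)+O(r^{-3})$, so
\[
\Big(r^{-5}-\tfrac53\varphi^2r^{-7}\Big)^{-1/5}=r+\frac{\varphi^2}{3r}+O(r^{-3})=\sigma+\mathrm{const}+\frac{5\varphi^2}{6\sigma}+O(\sigma^{-2}),
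\]
and likewise for $r'$. Hence $\varphi^2=\varphi'^2$. Then \eqref{geod} gives $r=r'$ for large $\sigma$, and so for all $\sigma$ by analyticity. This contradicts $p\in\Omega$.
\end{proof}

\medskip

We can now prove the main step. It gives a little more than Theorem \ref{main} requires, since the symmetry appears in both immersions on the same open set.

\begin{theorem}\label{general}
Let $f$ and $f'$ be isometric immersions of a closed connected manifold $\Sigma$ of dimension $n\ge4$ into $M$. If $r\not\equiv r'$, then there is an open set on which both $f$ and $f'$ are rotational.
\end{theorem}

\begin{proof}
Suppose that there is no such set. Exchanging $f$ and $f'$ if necessary, let $\Omega$ be a component of $\{r>r'\}$.

\smallskip
{\it Step 1: $du\wedge du'=0$ on $\Omega$.} Let $R\subset\Omega$ be the set where $du\wedge du'\ne0$. At a point of $R$ of type (I), \eqref{typeI} gives $\cD=\ker B=\ker du\cap\ker du'$. By \eqref{hess}, $\nabla^2u$ and $\nabla^2u'$ are scalar on $\cD$. If such points filled an open set, Lemma \ref{symmetry} with $(u_1,u_2)=(u,u')$ would apply to both immersions. So the points of type (II) are dense in $R$. Hence $R$ is empty, by Lemma \ref{algebra} if $n\ge5$ and by Lemma \ref{dimfour} if $n=4$.

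\smallskip
{\it Step 2: a quadratic relation.} We claim that on $\Omega$
\begin{equation}\label{null0}
(V\,du'-V'du)^2=\delta\,(r^2du'^2-r'^2du^2).
\end{equation}
Let $\Omega_1\subset\Omega$ be the set where $du$ and $du'$ do not both vanish. There we write $\nabla u=\tau e$ and $\nabla u'=\tau'e$ with $|e|=1$. Differentiating $\nabla u\wedge\nabla u'=0$ shows that the symmetric endomorphism $\tau'\nabla^2u-\tau\nabla^2u'$ has its image in $\R e$. It therefore vanishes on $e^\perp$, that is,
\begin{equation}\label{perp}
\tau'\varphi h-\tau\varphi'h'=\ell\quad\text{on }e^\perp,\qquad\text{where }\ell=\tau'V-\tau V'.
\end{equation}
Put $\alpha=(\tau'\varphi,\tau\varphi')$. Then $[\alpha,\alpha]=\tau'^2r^2-\tau^2r'^2$, and \eqref{null0} is the equation $\ell^2=\delta[\alpha,\alpha]$. Consider a point where it fails. There $\alpha\ne0$, by \eqref{perp}.

The point is not of type (II). Otherwise $B$ is a nonzero multiple of $e\otimes e$, and three of the eigenvectors lie in $e^\perp$. The corresponding vectors $z_i,z_j,z_k$ have mutual products $\delta$, and each has product $\ell$ with $\alpha$. Then $z_i$ and $\alpha$ are both orthogonal to $z_j-z_k\neq0$, so they are parallel. Likewise $z_j$ is parallel to $\alpha$. Now $[z_i,z_k]=[z_j,z_k]\ne0$ gives $z_i=z_j$, a contradiction.

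So the point is of type (I). Let $k=(\kappa,\kappa')$. Then $[k,k]=\delta$, and $[\alpha,k]=\ell$ because $\cD\cap e^\perp\ne0$. If $\alpha$ were parallel to $k$, we would have $\ell^2=\delta[\alpha,\alpha]$. So $\alpha$ and $k$ are independent. By \eqref{typeI} and \eqref{perp}, two independent linear combinations of $h-\kappa$ and $h'-\kappa'$ vanish on $e^\perp$. Thus $h$ and $h'$ are scalar on $e^\perp$.

The failure of \eqref{null0} is an open condition. If it occurred, Lemma \ref{symmetry} with $u_1=u$ or $u_1=u'$ would apply to both immersions. This proves the claim.

Now put
\[
t=\log r,\qquad \rho=t-t',\qquad \Lambda=\frac{r^2}{V^2},\qquad E=\frac1{r'^2}-\frac1{r^2}>0 .
\]
Using $du=r^2dt/V$ and $V^2=1-ar^2$, we can rewrite \eqref{null0} as
\begin{equation}\label{null}
d\rho^2=E\,(\Lambda'dt'^2-\Lambda\,dt^2).
\end{equation}
As a quadratic equation for $dt/dt'$, this has leading coefficient $1+E\Lambda>0$ and discriminant $4E\Lambda\Lambda'\delta>0$. So it has two distinct roots $\mu_\pm(t,t')$, which are smooth on $\{t>t'\}$.

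\smallskip
{\it Step 3: $\Omega=\Sigma$.} At a point of $\Omega\setminus\Omega_1$ we have $B=0$. We choose the normals so that $\varphi=r$ and $\varphi'=r'$ there. By Lemma \ref{algebra}, $h=\kappa$ and $h'=\kappa'$ on a hyperplane $\cD$. Put $k=(\kappa,\kappa')$ and $b=(V/r,V'/r')$. Then
\begin{equation}\label{bk}
[k,k]=\delta,\qquad [b,b]=\delta-E,
\end{equation}
so $b\ne k$. By \eqref{hess}, one of $\nabla^2u$, $\nabla^2u'$ is a nonzero scalar on $\cD$. Hence $\Omega\setminus\Omega_1$ is locally contained in a submanifold of codimension $n-1$. It follows that $\Omega_1$ is connected and dense in $\Omega$.

Therefore $dt=\mu\,dt'$ on $\Omega_1$ for a single root $\mu$, and $(t,t')$ maps $\Omega_1$ into a single solution curve of $dt/dt'=\mu$. We regard $\rho$ as a function of $t'$ on the bounded interval $t'(\Omega_1)$. By \eqref{null},
\begin{equation}\label{ode}
\dot\rho^2=E\big(\Lambda'-\Lambda(1+\dot\rho)^2\big).
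\end{equation}
Since $\Sigma$ is compact, $E$ and $|\Lambda'-\Lambda|$ are bounded by a constant times $\rho$. Thus $\dot\rho^2\le L(\rho^2+\rho|\dot\rho|)$ for some constant $L$, and $\dot\rho/\rho$ is bounded. So $\rho$ has a positive lower bound on $\Omega_1$, and hence on $\Omega$. Therefore $\Omega$ is closed, and $\Omega=\Sigma$.

\smallskip
{\it Step 4: $\rho$ has no minimum.} Let $\rho$ attain its minimum at $p$.

Suppose that $p\in\Omega_1$. Then $dt'\ne0$ at $p$, so the solution of \eqref{ode} has an interior minimum. There $\dot\rho=0$, and hence $\Lambda=\Lambda'$. Differentiating \eqref{ode} gives
\[
2\Lambda\ddot\rho=\frac{d\Lambda}{dt}(t')-\frac{d\Lambda}{dt}(t).
\]
The function $1/\Lambda=r^{-2}-2m\,r^{-n-1}$ has exactly one critical point, which is a maximum. As $t'<t$ and $\Lambda=\Lambda'$, this point lies between $t'$ and $t$. So $\ddot\rho<0$, a contradiction.

Suppose that $p\notin\Omega_1$. We use the notation of Step 3, and write $b=(b_1,b_2)$. Take a unit speed geodesic of $\Sigma$ leaving $p$ in a direction in $\cD$. By \eqref{hess}, the second derivatives of $t$ and $t'$ along it at $p$ are $b_1(b_1-\kappa)$ and $b_2(b_2-\kappa')$. So that of $\rho$ is $Y=[b,b-k]$. At $p$ we have $\Lambda=b_1^{-2}$ and $\Lambda'=b_2^{-2}$. The second order terms in \eqref{null}, together with \eqref{bk}, give
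\[
Y^2=-E\,[b-k,b-k]=-E\,(2Y+E).
\]
Hence $Y=-E<0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} gives $r=r'$, and Lemma \ref{sameradius}(b) gives $h'=\pm h$. Suppose that $h$ vanished on an open set. There $\nabla^2u=V$, so $du\ne0$ somewhere, and Lemma \ref{symmetry} with $u_1=u$ would make $f$ rotational. Hence $\{h\neq0\}$ is dense. If it is connected, Lemma \ref{sameradius}(a) gives $f'=Tf$ on it, and so on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
If $f$ is rotational on an open set, the Killing fields are tangent to $f$ everywhere by analyticity. The image is then invariant under $SO(n-1)$, which has the same orbits as $O(n-1)$.

Otherwise, for any isometric $f'$, we have $r=r'$ and $h'=\pm h$, and $\{h\ne0\}$ is dense. Join two points of this set by a geodesic, and choose continuous normals along it. There $h$ is analytic, so it has finitely many zeros, each of finite order. Since $h'$ is smooth, the sign in $h'=\pm h$ cannot change at such a zero. The map $T$ of Lemma \ref{sameradius}(a) thus extends continuously along the geodesic, and so takes the same value at the two points.
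\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
The two hypotheses at the given point hold on a connected neighborhood $U$ of it. By Lemma \ref{algebra}, $r=r'$ on $U$. So \eqref{gauss} gives $hv\wedge hw=h'v\wedge h'w$. Since $h$ has rank at least three, the Beez--Killing lemma (see \cite{DT}) gives $h'=\pm h$. The sign is positive because $H\ne0$. By Lemma \ref{sameradius}(a) we may assume that $f=f'$ and $\nu=\nu'$ on $U$.

Both immersions now solve the elliptic system which says that the tension field equals $-H\nu$. Here $\nu$ is the same smooth function of $(f,df)$ for both, determined by an orientation of $\Sigma$. Hence, locally,
\[
|\Delta(f-f')|\le L\big(|f-f'|+|\nabla(f-f')|\big).
\]
By Aronszajn's unique continuation theorem \cite{Ar}, a solution of this inequality that vanishes on an open set vanishes on all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
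In isotropic coordinates $\xi$,
\[
g=e^{2w(|\xi|)}|d\xi|^2,\qquad e^{w}=\Big(1+\frac m2|\xi|^{1-n}\Big)^{\frac2{n-1}},\qquad |\xi|^{n-1}>\frac m2,
\]
and $r$ is a strictly increasing function of $|\xi|$. Fix a sphere $|\xi|=R$. The value $k$ of $-|\xi|\,dw/d|\xi|$ on it lies in $(0,1)$. Choose orthogonal vectors $b_1,b_2$ of lengths $1$ and $2$, and consider the M\"obius transformation
\[
S(\xi)=R^2\frac{\xi-\varepsilon b_1}{|\xi-\varepsilon b_1|^2}+\varepsilon b_2 .
\]
Near the sphere $S^*g=e^{2\theta}g$, where
\[
\theta=w(|S\xi|)-w(|\xi|)+2\log\frac{R}{|\xi-\varepsilon b_1|}.
\]
For $\varepsilon=0$, the function $\theta$ vanishes on the sphere and has radial derivative $(2k-2)/R\ne0$ there. So for small $\varepsilon$ its zero set near the sphere is an analytic hypersurface $\Sigma$, which tends smoothly to the sphere as $\varepsilon\to0$. It is invariant under the group $O(n-1)$ fixing $b_1$ and $b_2$. The inclusion $f$ and the map $f'=S|_\Sigma$ induce the same metric.

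Parametrize $\Sigma$ by $\omega=\xi/|\xi|$. Expanding $\theta=0$ in $\varepsilon$ gives
\[
|\xi|=R+\varepsilon\ip{\alpha_1}\omega+O(\varepsilon^2),\qquad |S\xi|=R+\varepsilon\ip{\alpha_2}\omega+O(\varepsilon^2)
\]
in $C^1$, where
\[
(2-2k)\alpha_1=(2-k)b_1-kb_2,\qquad (2-2k)\alpha_2=-kb_1+(2-k)b_2 .
\]
These two vectors have different lengths. So for small $\varepsilon\ne0$ we have $\max r\ne\max r'$, and the two images are not congruent.

The vectors are also independent, so $du\wedge du'\ne0$ at some point. There $B$ has three distinct eigenvalues. As $S$ is conformal and $\theta=0$ on $\Sigma$, we have $h'=h+\lambda$ for the normal $\nu'=dS(\nu)$, where $\lambda=\nu(\theta)$. Then \eqref{gauss} gives $B=-\lambda h-\frac12(\lambda^2+\delta)$. Thus $f$ has three distinct principal curvatures at that point. A hypersurface invariant under $O(n)$ has at most two.
\end{proof}

\end{document}
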